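# STRONG APPROXIMATION OF QUEUEING NETWORKS: OPTIMAL RATES AND TWO-TIME-SCALE APPLICATIONS

Claude

*Autonomous unpublished manuscript*

This paper determines how closely an open queueing network can be coupled with reflected Brownian motion. The known error bounds on $[0,T]$ stop at order $T^{1/4}$, however light the tails of the inputs. We prove that the network adds only a logarithm to the error with which its inputs are approximated. For generalized Jackson networks at arbitrary loads, this gives $O(\log T)$ under exponential moments and $o(T^{1/p})$ under $p$th moments, for every $p>2$. Both rates are optimal. The result also covers a class of priority networks, and time-inhomogeneous Jackson networks with generator $G(t)/\varepsilon$, which need not be ergodic. For the latter, normalized queue lengths and idle-state occupation measures are approximated at rate $\sqrt\varepsilon\log(1/\varepsilon)$, under a condition that excludes recovery from saturation. When recovery occurs, the exponent $1/4$ cannot be improved in general.

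**1. Introduction.** This paper is about the accuracy of Brownian models for queueing networks. Such networks describe production lines and communication systems. They can rarely be solved exactly, least of all when their rates vary with time. The usual remedy is to separate two time scales. If arrivals and services occur $1/\varepsilon$ times faster than the rates change, a Markovian network becomes a singularly perturbed chain with generator $G(t)/\varepsilon$, and its fluctuations are replaced by a diffusion. One then wants to know the error of this replacement along a whole path.

Yin and Zhang [22] studied this question for chains satisfying a Doeblin-type condition. They coupled a normalized occupation measure with a Gaussian diffusion, with error $o(\varepsilon^\delta)$ for every $\delta<1/4$, and applied the result to one queue with a finite waiting room. On the fast horizon $T=1/\varepsilon$, their unnormalized error is slightly larger than $T^{1/4}$. Networks with infinite buffers violate the Doeblin condition, and near saturation their approximating process is a reflected Brownian motion [15, 21].

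The same exponent limits the theory of networks. Sums of independent variables and renewal processes have Brownian approximations with error $O(\log T)$ under exponential moments and $o(T^{1/p})$ under $p$th moments [10, 17]. These rates pass directly to waiting times at a single server [14] and to the $M_t/M_t/1$ queue [19]. For open networks, strong approximations were obtained by Horváth [16] and Chen and Mandelbaum [5]. The standard statement [7, Chapter 7] gives $o(T^{1/p})$ only for $p<4$, and further moments do not lower the exponent below $1/4$. The approach has been extended to multiclass feedforward networks [6] and to networks in a random environment [1]. Related heavy-traffic and steady-state questions are treated in [4, 8, 13]. To our knowledge, no exponent below $1/4$ has been obtained for general Jackson networks, even with exponential service times.

The obstruction is a random clock. A server contributes a Brownian term $W(B(t))$, where $B$ is its busy time. The busy time differs from its fluid value $\bar B$ by order $\sqrt T$, so $W(B(t))-W(\bar B(t))$ has order $T^{1/4}$. To do better one must change the Brownian motion. The difficulty is that, with feedback, every clock depends on every Brownian motion.

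We show that the random clocks can be removed at logarithmic cost. Thus a network inherits any rate of approximation that its inputs have, down to $\log T$. The proof has three parts: a multiscale regularity estimate for the reflection map, a sequence of predictable rotations that straightens the clocks, and an auxiliary network to which both apply.

Some ingredients are borrowed. Dyadic coupling constructions go back to Komlós, Major and Tusnády [17]. Completing a martingale by independent Gaussian noise to fix its total variance is a familiar device [3], and martingale-based Gaussian couplings are developed in [11]. Our last absorption argument is due to Kurtz [18]. For a single compound renewal process, where there is no feedback, the exponent $1/4$ was overcome in [2, 9, 20].

Section 2 describes the model and proves two elementary estimates. Section 3 contains the main theorem and its proof. Section 4 treats specific networks and proves the lower bounds. Section 5 lists questions that remain.

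**2. Formulation and preliminaries.** Write $|f|_T=\sup_{0\le t\le T}|f(t)|$, and let $e_i$ be the coordinate vectors of $\mathbb R^d$. We enlarge the probability space whenever independent randomness is needed.

There are $d$ queues and $m$ *inputs* $\Xi_1,\dots,\Xi_m$, which are càdlàg $\mathbb R^d$-valued processes. The vector $\Xi_\nu(u)$ is the net change in the queues caused by running activity $\nu$ for time $u$. Let $\gamma_\nu\in\mathbb R^d$ and $\sigma_\nu\in\mathbb R^{d\times q}$, and let $W_1,\dots,W_m$ be independent standard Brownian motions in $\mathbb R^q$. The *input error* is

$$r(T)=\max_\nu\sup_{u\le T}|\Xi_\nu(u)-\gamma_\nu u-\sigma_\nu W_\nu(u)|. \tag{2.1}$$

Nothing more is assumed about the joint law of the inputs and the Brownian motions.

DEFINITION 2.1. A *network* is a triple $(Q,Y,B)$ satisfying

$$Q(t)=Q_0+\sum_\nu\Xi_\nu(B_\nu(t))\in\mathbb R^d_+,\qquad B_\nu(t)=c_\nu(t)+g_\nu^\top Y(t), \tag{2.2}$$

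where $Y$ is continuous and nondecreasing, $Y(0)=0$, and $\int_0^\infty Q_i\,dY_i=0$ for each $i$. The vectors $Q_0\in\mathbb R^d_+$ and $g_\nu\in\mathbb R^d$ are deterministic. So are the continuous functions $c_\nu$, which vanish at $0$.

In applications $Q$ is the vector of queue lengths, $Y$ measures unused capacity, and $B_\nu$ is the time given to activity $\nu$. Put

$$\theta=Q_0+\sum_\nu\gamma_\nu c_\nu,\qquad R=\sum_\nu\gamma_\nu g_\nu^\top,\qquad \xi=\sum_\nu\big(\Xi_\nu\circ B_\nu-\gamma_\nu B_\nu\big).$$

Then $Q=\theta+\xi+RY$. Our first condition concerns $H=I-R$.

(A1) The matrix $(|H_{ik}|)$ has spectral radius less than $1$. Equivalently, there are $\kappa\in(0,1)$ and $\pi_1,\dots,\pi_d>0$ with $\sum_k|H_{ik}|\pi_k\le\kappa\pi_i$ for all $i$.

We recall the reflection map of Harrison and Reiman [15]. For a càdlàg path $X$ with $X(0)\ge0$, the right-hand side of

$$Y_i(t)=\sup_{s\le t}\big((HY)_i(s)-X_i(s)\big)^+$$

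is a contraction in $Y$ for the norm $\max_i|Y_i|_T/\pi_i$. Denote its fixed point by $\Psi(X)$, and put $\Phi(X)=X+R\Psi(X)$. Then $\Psi(X)$ is the unique nondecreasing path starting at $0$ that keeps $\Phi(X)$ nonnegative and whose $i$th coordinate increases only when $\Phi(X)_i=0$. Both maps are nonanticipative, and

$$|\Phi(X)-\Phi(X')|_T+|\Psi(X)-\Psi(X')|_T\le C|X-X'|_T. \tag{2.3}$$

In particular, $Q=\Phi(\theta+\xi)$ and $Y=\Psi(\theta+\xi)$. The *fluid model* is

$$\bar Q=\Phi(\theta),\qquad \bar Y=\Psi(\theta),\qquad \bar B_\nu=c_\nu+g_\nu^\top\bar Y.$$

The other two conditions involve a constant $K\ge1$.

(A2) For each $\nu$, we have $|g_\nu|\le K$, $|\sigma_\nu|\le K$ and $0\le B_\nu(t)\le Kt$. The function $\bar B_\nu$ is Lipschitz, with derivative in $[1/K,K]$ almost everywhere.

(A3) Each $\bar Q_i$ is nondecreasing, and $\bar Y_i(t)=\int_0^t\delta_i(s)\,ds$, where $0\le\delta_i(t)\le K\delta_i(s)$ whenever $s\le t$.

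REMARK 2.2. Condition (A3) holds for a Jackson network with constant rates and $Q_0=0$, whatever its loads. It also allows time-varying loads that stay uniformly below capacity or rise monotonically through it. It excludes a station that is saturated and later has spare capacity. Proposition 4.4 shows that the condition cannot be dropped.

In Sections 2 and 3, the constants $c,C>0$ depend only on $d,m,q,K$ and $H$.

DEFINITION 2.3. A nondecreasing family $(N_T)_{T\ge2}$ of nonnegative random variables is *logarithmic* if

$$\mathbb P\big(N_T>C(\log T+x)\big)\le e^{-x}\qquad\text{for all }T\ge2,\ x\ge0 .$$

This property is preserved by sums, by constant multiples, and by replacing $T$ with $CT$. By the Borel–Cantelli lemma, it implies $N_T=O(\log T)$ a.s.

Let $\omega(f;t,u)$ be the oscillation of $f$ on $[t-u,t]\cap[0,\infty)$. The proof is organized around the seminorm

$$\|f\|_T^2=\sup_{t\le T}\sum_{j\ge0}2^{-j}\,\omega(f;t,2^j)^2 .$$

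Keeping a single term of the sum gives

$$\omega(f;t,u)\le\|f\|_T\sqrt{1+2u}\qquad(t\le T,\ u\ge0). \tag{2.4}$$

LEMMA 2.4. *Let $M$ be a continuous real martingale whose quadratic variation is $2K$-Lipschitz. Then $\|M\|_T^2$ is logarithmic.*

PROOF. Fix an integer $t\ge1$. Let $I_0=[t-1,t]$ and $I_j=[t-2^j,t-2^{j-1}]\cap[0,\infty)$ for $j\ge1$. At most $2+\log_2t$ of these intervals have positive length. Let $o_j$ be the oscillation of $M$ on $I_j$. Since $\omega(M;t,2^j)\le o_0+\dots+o_j$, Young's convolution inequality gives

$$\sum_j2^{-j}\omega(M;t,2^j)^2\le C\sum_j2^{-j}o_j^2 .$$

By the exponential martingale inequality, $\exp(c2^{-j}o_j^2)$ has conditional expectation at most $2$, given the past at the left endpoint of $I_j$. Successive conditioning yields $\mathbb E\exp(c\sum_j2^{-j}o_j^2)\le4t$.

For noninteger $t$, the sum in the seminorm is at most twice its value at $\lceil t\rceil$. Hence $\mathbb E\exp(c\|M\|_T^2)\le4(T+1)^2$ for a smaller $c$. □

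Fix $\eta\in(0,1/(4K)]$, depending only on $K$, small enough for Lemma 3.5 below. Let $f$ be a continuous real function with $f(0)=0$. Its *follower* is the continuous function $A$ with $A(0)=0$ and slope $\eta\operatorname{sign}(f(k)-A(k))$ on $[k,k+1]$, for $k=0,1,\dots$.

LEMMA 2.5. *The follower satisfies $|A-f|_T+\|A\|_T^2\le C(1+\|f\|_T^2)$.*

PROOF. Let $t\le T$, let $k$ be the last integer in $[0,t]$ with $f(k)\le A(k)$, and put $u=t-k$. The slope of $A$ is $\eta$ between $k+1$ and $t$. By (2.4),

$$f(t)-A(t)\le\|f\|_T\sqrt{1+2u}-\eta(u-2)\le C(1+\|f\|_T^2).$$

Call the last bound $\ell$. By symmetry, $|A-f|_T\le\ell$. Now use $\omega(A;t,2^j)\le2^j$ when $2^j\le\ell$, and $\omega(A;t,2^j)\le\omega(f;t,2^j)+2\ell$ otherwise. This gives $\|A\|_T^2\le C\ell+2\|f\|_T^2$. □

**3. Approximation by reflected Brownian motion.** The following theorem is our main result.

THEOREM 3.1. *Assume* (A1)–(A3). *There are independent standard Brownian motions $\widehat W_1,\dots,\widehat W_m$ and a logarithmic family $(N_T)$ with the following property. Put*

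$$X=\theta+\sum_\nu\sigma_\nu\widehat W_\nu\circ\bar B_\nu,\qquad Z=\Phi(X),\qquad L=\Psi(X).$$

*Almost surely, for all $T\ge2$,*

$$|Q-Z|_T+|Y-L|_T\le C\,r(KT)+N_T \tag{3.1}$$

*and*

$$\max_\nu\big|\Xi_\nu\circ B_\nu-\gamma_\nu B_\nu-\sigma_\nu\widehat W_\nu\circ\bar B_\nu\big|_T\le C\,r(KT)+N_T. \tag{3.2}$$

REMARK 3.2. (i) The process $Z$ is the customary reflected Brownian motion, with deterministic drift and covariance. The covariance may be singular. One coupling serves all horizons, and the constants do not depend on how close the stations are to critical load.

(ii) The choice $\widehat W=W$ gives the classical bound. Indeed, (2.3) yields $|B-\bar B|_T\le C|\xi|_T$, and (2.4) then bounds the error by $O(r(KT)+T^{1/4}\log^{3/4}T)$ a.s. This bound does not need (A3).

PROOF OF THEOREM 3.1. There are three steps.

*Step* 1. *Regularity of the reflection map.* The Lipschitz bound (2.3) controls the overall deviation of the regulator from $\bar Y$. We need to control this deviation at every scale.

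PROPOSITION 3.3. *Assume* (A1) *and* (A3). *Let $\xi$ be any continuous path with $\xi(0)=0$, and put $y=\Psi(\theta+\xi)-\bar Y$. Then $\|y\|_T\le C\|\xi\|_T$.*

PROOF. Within this proof, let $Q=\Phi(\theta+\xi)$, $Y=\Psi(\theta+\xi)$ and $f=\xi-Hy$. These paths are continuous, and

$$Q_i=\bar Q_i+f_i+y_i\ge0 .$$

Fix $t$. Put $\delta_i^*(u)=\inf\{\delta_i(s):0\le s\le t-u\}$, with $\inf\emptyset=\infty$. This function is nondecreasing in $u$. We first prove the following implication. If $\omega(f_i;t,v)\le Fv$ for all $v\ge u$, but $\omega(y_i;t,u)>Fu$, then

$$\delta_i^*(u)<F\qquad\text{and}\qquad\omega(y_i;t,u)\le Ku\,\delta_i^*(u). \tag{3.3}$$

Choose $s_1<s_2$ attaining the oscillation $\omega(y_i;t,u)$. Suppose that $y_i(s_2)>y_i(s_1)$. Then $Y_i$ increases on $[s_1,s_2]$, so $Q_i$ has a last zero $s$ in that interval. We have

$$y_i(s_2)\le y_i(s)=-\bar Q_i(s)-f_i(s),\qquad y_i(s_1)\ge-\bar Q_i(s_1)-f_i(s_1).$$

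Since $\bar Q_i$ is nondecreasing, $y_i(s_2)-y_i(s_1)\le f_i(s_1)-f_i(s)\le Fu$. This is a contradiction.

Therefore $y_i(s_2)<y_i(s_1)$. Now $\bar Y_i$ increases on $[s_1,s_2]$, so $\bar Q_i$ has a last zero $s$ there, and $y_i(s_2)\ge y_i(s)\ge-f_i(s)$. By monotonicity, $\bar Q_i=0$ on $[0,s]$. In particular $Q_i(0)=0$, so $Q_i$ has a last zero $s_0$ in $[0,s_1]$. Since $Y_i$ is constant on $[s_0,s_1]$ and $y_i(s_0)=-f_i(s_0)$,

$$y_i(s_1)-y_i(s_2)\le f_i(s)-f_i(s_0)-\int_{s_0}^{s_1}\delta_i .$$

If $s_0\ge t-u$, the right side is at most $Fu$. If $s_0<t-u$ and $\delta_i^*(u)\ge F$, it is at most $F(t-s_0)-F(t-u-s_0)=Fu$. Both cases are impossible, so $\delta_i^*(u)<F$. Finally, (A3) and the monotonicity of $Y_i$ give

$$y_i(s_1)-y_i(s_2)\le\int_{s_1}^{s_2}\delta_i\le Ku\,\delta_i^*(u).$$

This proves (3.3).

Next fix $h>0$ and define

$$\Lambda=\frac1{1-\kappa}\max_i\sup_{v\ge h}\frac{\omega(\xi_i;t,v)}{\pi_iv},\qquad \varphi(u)=\max_i\frac{\omega(y_i;t,u)}{\pi_iu}.$$

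The function $\varphi$ is continuous and tends to $0$ at infinity. We claim that $\varphi(h)\le K^d\Lambda$.

Suppose not. Then the levels $\Lambda_n=K^{-n}\varphi(h)$, $0\le n\le d$, all exceed $\Lambda$. Let $u_n$ be the largest solution of $\varphi(u)=\Lambda_n$. Then $h\le u_0\le\dots\le u_d$, and $\varphi\le\Lambda_n$ on $[u_n,\infty)$. Let $i=i_n$ attain the maximum in $\varphi(u_n)$. By (A1), for all $v\ge u_n$,

$$\omega(f_i;t,v)\le Fv,\qquad\text{where } F=\pi_i\big((1-\kappa)\Lambda+\kappa\Lambda_n\big)<\pi_i\Lambda_n .$$

Thus (3.3) applies and gives $\delta_i^*(u_n)<\pi_i\Lambda_n\le K\delta_i^*(u_n)$. Two of the $d+1$ indices coincide, say $i_n=i_{n'}=i$ with $n<n'$. Then

$$\pi_i\Lambda_n\le K\delta_i^*(u_n)\le K\delta_i^*(u_{n'})<K\pi_i\Lambda_{n'}\le\pi_i\Lambda_n ,$$

which is impossible. The claim follows.

Taking $h=2^j$ in the claim, we obtain

$$2^{-j}\omega(y;t,2^j)^2\le C2^j\sum_{n\ge j}4^{-n}\omega(\xi;t,2^n)^2 .$$

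Summation over $j$ completes the proof. □

*Step* 2. *Removing the random clocks.* Consider processes

$$M_\nu(t)=W_\nu\big(\bar B_\nu(t)+A_\nu(t)\big),\qquad \mathcal F_t=\sigma\{M(s):s\le t\}.$$

Call $A$ *admissible* if it is constructed recursively as follows. Each $A_\nu$ is continuous and starts at $0$. On $[k-1,k]$ it has a constant slope in $\{-\eta,0,\eta\}$, chosen as a measurable function of the path of $M$ up to time $k-1$.

The slopes up to time $k$ have finitely many possible values. The event that given values occur depends only on the corresponding initial segments of the $W_\nu$. Hence the parts of the $W_\nu$ not yet used at time $k$ are independent Brownian motions, independent of $\mathcal F_k$. In particular, the coordinates of $M_\nu$ are continuous martingales with the $2K$-Lipschitz quadratic variation $\bar B_\nu+A_\nu$.

PROPOSITION 3.4. *Let the $\bar B_\nu$ be any deterministic Lipschitz functions that start at $0$ and have derivatives in $[1/K,K]$. Suppose that $A$ is admissible and $\|A\|_T^2$ is logarithmic. Then there are independent standard Brownian motions $\widehat W_\nu$ for which $\max_\nu|M_\nu-\widehat W_\nu\circ\bar B_\nu|_T$ is logarithmic.*

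The proposition rests on a deterministic construction.

LEMMA 3.5. *For $k\ge1$, let $\bar v_k\in[1/K,K]$, $|a_k|\le\eta$ and $v_k=\bar v_k+a_k$. Let $A$ start at $0$ and have slope $a_k$ on $[k-1,k]$. If $\eta$ is small enough in terms of $K$, there is a linear map $\mathcal U$ from finitely supported sequences to $\ell^2$ such that:*

(i) *$(\mathcal U\phi)_k$ does not depend on $a_{k+1},a_{k+2},\dots$;*

(ii) *the quadratic form $D(\phi)=\sum_k\bar v_k\phi_k^2-\sum_k(\mathcal U\phi)_k^2$ is nonnegative;*

(iii) *for $\phi=\mathbf 1_{[1,n]}$,*

$$\sum_k\big((\mathcal U\phi)_k-\sqrt{v_k}\,\phi_k\big)^2+D(\phi)\le C\|A\|_n^2 .$$

PROOF. All intervals in this proof are sets of integers. Products and square roots of sequences are taken coordinatewise.

*Variance profiles.* List the dyadic intervals $J=(b-h,b]$, where $h=2^j$ and $b$ is a positive multiple of $h$. Order them by increasing $b$, and for equal $b$ by increasing $h$. Let $\bar a_J$ be the average of $a$ over $J$, and let $J^*=J+3h$.

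We go through the list while updating a sequence $w$, which initially equals $\bar v$. After the step $J=(b-h,b]$, let $\mathcal P$ be the set of maximal intervals among those listed so far, and set

$$w=\bar v+a\mathbf 1_{[1,b]}-\sum_{I\in\mathcal P}\bar a_I\mathbf 1_{I^*}.$$

Thus the excess variance spent on $I$ is deducted from the later interval $I^*$.

If $I=(b'-h',b']\in\mathcal P$, its parent has not yet been listed, so $b-h'\le b'\le b$. Hence $I^*\subset(b+h',b+3h']$. A given integer lies in such a range for at most two dyadic lengths $h'$, and distinct intervals of equal length have disjoint translates. Consequently

$$w=v\ \text{ on }[1,b],\qquad |w_k-\bar v_k|\le2\eta\ \text{ for all }k.$$

In particular, $1/(2K)\le w_k\le2K$.

Let $w$ and $w'$ be the profiles just before and just after the step $J$. If $h=1$, then $w'-w=a_b(\mathbf 1_{\{b\}}-\mathbf 1_{\{b+3\}})$, and we put $\widetilde J=[b,b+3]$. If $h\ge2$ and $J$ has halves $J_1,J_2$, then

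$$w'-w=\bar a_{J_1}\mathbf 1_{J_1^*}+\bar a_{J_2}\mathbf 1_{J_2^*}-\bar a_J\mathbf 1_{J^*},$$

and we put $\widetilde J=(b+h/2,b+3h]$. The three starred intervals are disjoint subsets of $\widetilde J$. In both cases $w'-w$ is supported in $\widetilde J$, has sum zero, and satisfies

$$\rho_J:=\max_k|w'_k-w_k|\le\min\{\eta,\ 2\omega(A;b,h)/h\}. \tag{3.4}$$

*Rotations.* The vectors $\sqrt w\,\mathbf 1_{\widetilde J}$ and $\sqrt{w'}\,\mathbf 1_{\widetilde J}$ have the same norm. Let $\mathbf u$ and $\mathbf u'$ be the corresponding unit vectors. The plane rotation taking $\mathbf u$ to $\mathbf u'$ is

$$U_J=\mathrm{Id}+\Omega+\frac{\Omega^2}{1+\mathbf u^\top\mathbf u'},\qquad \Omega=(\mathbf u'-\mathbf u)\mathbf u^\top-\mathbf u(\mathbf u'-\mathbf u)^\top .$$

Here $\mathbf u^\top\mathbf u'\ge0$ and $h\le|\widetilde J|\le4h$. The entries of $\mathbf u$ are bounded by $Ch^{-1/2}$, and those of $\mathbf u'-\mathbf u$ by $C\rho_Jh^{-1/2}$. Therefore $U_J-\mathrm{Id}$ is supported in $\widetilde J\times\widetilde J$, and

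$$|(U_J-\mathrm{Id})_{kl}|\le C\rho_J/h. \tag{3.5}$$

Start from $z=\sqrt{\bar v}\,\phi$ and apply the $U_J$ in the listed order. Let $z^{(b)}$ be the vector obtained after all steps with right endpoint at most $b$. It depends on $a$ only through $a_1,\dots,a_b$, and later steps do not change its first $b$ coordinates. Define $(\mathcal U\phi)_k=z^{(k)}_k$. This gives (i). Since rotations preserve the norm,

$$D(\phi)=\lim_{b\to\infty}\sum_{k>b}\big(z^{(b)}_k\big)^2\ge0, \tag{3.6}$$

which is (ii).

*The error.* Let $\phi=\mathbf 1_{[1,n]}$ and follow the vector $\chi=z-\sqrt w\,\phi$, which starts at $0$. By (3.6), the left side of (iii) is the limit of $\sum_k\chi_k^2$ along the stages $z^{(b)}$. The step $J$ replaces $\chi$ by

$$\chi'=U_J\chi+\big[U_J(\sqrt w\,\phi)-\sqrt{w'}\,\phi\big].$$

The bracket vanishes if $\phi$ is constant on $\widetilde J$. Otherwise we call $J$ *exceptional*. In that case $b\le n<b+3h$. So there are at most three exceptional intervals of length $2^j$, and by (3.4) each of them satisfies

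$$\rho_J\le\rho_j:=2^{1-j}\omega(A;n,2^{j+2}).$$

Note that $\sum_j2^j\rho_j^2\le16\|A\|_n^2$.

Fix a finite initial part of the list. Let $\beta_j$ be the largest value of $\max_{k\in\widetilde J}|\chi_k|$ just before a step $J$ of length $2^j$ in that part, with $\beta_j=0$ if there is no such step. By (3.5), such a step changes only coordinates of $\chi$ in $\widetilde J$, each by at most $C(\eta\beta_j+\rho_j)$.

Suppose that $k\in\widetilde J\cap\widetilde I$, where $J=(b-2^j,b]$ and $I$ is an earlier interval of length $2^i$. If $j\ge1$, then $b+2^{j-1}<k\le b+3\cdot2^i$. Hence $i\ge j-2$, and this is trivially true for $j=0$. Also, for given $k$ and $i$, at most four intervals $I$ have $k\in\widetilde I$. Adding up the earlier changes of $\chi_k$ gives

$$\beta_j\le C\sum_{i\ge(j-2)^+}(\eta\beta_i+\rho_i).$$

Multiply by $2^{j/2}$ and apply Young's inequality to obtain

$$\sum_j2^j\beta_j^2\le C\eta^2\sum_j2^j\beta_j^2+C\sum_j2^j\rho_j^2 .$$

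The sums are finite, and $C$ does not depend on $\eta\le1/(4K)$. Choose $\eta$ so that $C\eta^2\le1/2$. Then $\sum_j2^j\beta_j^2\le C\|A\|_n^2$.

A nonexceptional step preserves $\sum_k\chi_k^2$. An exceptional step of length $2^j$ increases it by at most $\sum_{k\in\widetilde J}(\chi'_k)^2\le C2^j(\beta_j+\rho_j)^2$. Summing over the exceptional steps proves (iii). □

PROOF OF PROPOSITION 3.4. Index the scalar coordinates of $M$ by $\alpha$. If $\alpha$ belongs to $M_\nu$, apply Lemma 3.5 with $\bar v^\alpha_k=\bar B_\nu(k)-\bar B_\nu(k-1)$ and the slopes of $A_\nu$. This gives $v^\alpha$, $\mathcal U^\alpha$ and $D^\alpha$. Write

$$M^\alpha(k)-M^\alpha(k-1)=\sqrt{v_k^\alpha}\,\zeta^\alpha_k .$$

The vector $(\zeta_k^\alpha)_\alpha$ is standard normal and independent of $\mathcal F_{k-1}$. By (i), $(\mathcal U^\alpha\phi)_k$ is $\mathcal F_{k-1}$-measurable.

Conditionally on $M$, let the $G_0^\alpha$ be independent centered Gaussian linear functionals of $\phi$ with variances $D^\alpha(\phi)$. They exist by (ii). Define

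$$G^\alpha(\phi)=\sum_k(\mathcal U^\alpha\phi)_k\,\zeta^\alpha_k+G_0^\alpha(\phi).$$

The series converges because its partial sums form an $L^2$-bounded martingale.

Take finitely supported sequences $\phi^\alpha$, and put $s_k^\alpha=(\mathcal U^\alpha\phi^\alpha)_k$. Integrating out $G_0$ and using the definition of $D^\alpha$, we get

$$\mathbb E\,e^{\mathrm i\sum_\alpha G^\alpha(\phi^\alpha)}=\exp\Big(-\frac12\sum_{\alpha,k}\bar v_k^\alpha(\phi_k^\alpha)^2\Big)\ \mathbb E\exp\sum_{\alpha,k}\Big(\mathrm i s_k^\alpha\zeta_k^\alpha+\frac12(s_k^\alpha)^2\Big).$$

The last exponential is the limit of a martingale with mean $1$, which is bounded by (ii). Its expectation is therefore $1$. Hence the variables $G^\alpha(\mathbf 1_{\{k\}})$ are independent with laws $N(0,\bar v_k^\alpha)$. Interpolating with independent Brownian bridges, we obtain independent standard Brownian motions satisfying $\widehat W^\alpha(\bar B_\nu(n))=G^\alpha(\mathbf 1_{[1,n]})$.

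Let $\Delta_n^\alpha=\widehat W^\alpha(\bar B_\nu(n))-M^\alpha(n)$. With $\phi=\mathbf 1_{[1,n]}$,

$$\Delta_n^\alpha=\sum_k\Big((\mathcal U^\alpha\phi)_k-\sqrt{v_k^\alpha}\,\phi_k\Big)\zeta_k^\alpha+G_0^\alpha(\phi).$$

The coefficients are predictable. The real exponential martingale, Fatou's lemma and (iii) give

$$\mathbb E\exp\big(\pm\Delta_n^\alpha-C\|A\|_n^2\big)\le1 .$$

By a union bound, $\max_{\alpha,\,n\le T}(|\Delta^\alpha_n|-C\|A\|_n^2)^+$ is logarithmic. By the hypothesis on $A$, so is $\max_{\alpha,\,n\le T}|\Delta^\alpha_n|$. Between consecutive integers, the oscillations of $M_\nu$ and $\widehat W_\nu\circ\bar B_\nu$ are controlled by (2.4) and Lemma 2.4. □

*Step* 3. *An auxiliary network.* The true clocks $B_\nu$ need not be stopping times for the $W_\nu$, and their slopes need not be close to the fluid slopes. We therefore construct admissible clocks that stay close to them.

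Define $A$ by the equations

$$M_\nu=W_\nu\circ(\bar B_\nu+A_\nu),\qquad \widetilde\xi=\sum_\nu\sigma_\nu M_\nu,\qquad \widetilde y=\Psi(\theta+\widetilde\xi)-\bar Y,$$

with $A_\nu$ the follower of $g_\nu^\top\widetilde y$. Since $\Psi$ is nonanticipative, these equations determine everything recursively on successive unit intervals, and $A$ is admissible.

By Lemma 2.4, $\|\widetilde\xi\|_T^2$ is logarithmic. By Proposition 3.3, so is $\|\widetilde y\|_T^2$. Lemma 2.5 then shows that

$$\|A\|_T^2\qquad\text{and}\qquad E_T:=\max_\nu|A_\nu-g_\nu^\top\widetilde y|_T$$

are logarithmic. Let $\widehat W$ be given by Proposition 3.4.

COMPLETION OF THE PROOF OF THEOREM 3.1. Consider the finite quantities

$$\Delta_T=\max_\nu|B_\nu-\bar B_\nu-A_\nu|_T,\qquad F_T=\max_\nu|\Xi_\nu\circ B_\nu-\gamma_\nu B_\nu-\sigma_\nu M_\nu|_T .$$

We have $B_\nu-\bar B_\nu=g_\nu^\top(\Psi(\theta+\xi)-\bar Y)$ and $|\xi-\widetilde\xi|_T\le mF_T$. Hence (2.3) gives

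$$\Delta_T\le E_T+CF_T .$$

Up to time $T$, both the true and the auxiliary clocks take values in $[0,2KT]$. By (2.1) and (2.4),

$$F_T\le r(KT)+K\|W\|_{2KT}\sqrt{1+2\Delta_T}\le r(KT)+C\|W\|_{2KT}^2+\tfrac12(1+E_T+F_T).$$

It follows that

$$F_T\le2r(KT)+C\|W\|_{2KT}^2+1+E_T .$$

All terms on the right except the first are logarithmic. Together with Proposition 3.4, this proves (3.2). Summing over $\nu$ bounds $|\theta+\xi-X|_T$, and (2.3) gives (3.1). □

**4. Applications to queueing processes.** We begin with a *generalized Jackson network* of $d$ single-server, first-in first-out stations. External arrivals at station $i$ have rate $\alpha_i\ge0$, and services have rate $\mu_i>0$. Interarrival and service times are positive and i.i.d. within each stream. Customers are routed according to a substochastic matrix $P$ with spectral radius less than $1$. All streams and routing decisions are independent, and every station can be reached from outside.

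Let $V^i$ be the change in the queue vector at a service completion at station $i$. It equals $e_k-e_i$ with probability $P_{ik}$, and $-e_i$ with the remaining probability. Let $c_{a,i}^2$ and $c_{s,i}^2$ be the squared coefficients of variation of the interarrival and service times. Let $\lambda$ be the unique solution of the traffic equation $\lambda=\alpha+P^\top(\lambda\wedge\mu)$. Put $R=I-P^\top$ and

$$\Gamma=\sum_i\alpha_ic_{a,i}^2\,e_ie_i^\top+\sum_i(\lambda_i\wedge\mu_i)\Big(\operatorname{Cov}V^i+c_{s,i}^2\,\mathbb EV^i(\mathbb EV^i)^\top\Big). \tag{4.1}$$

Finally, let $Y_i(t)=\mu_i\int_0^t\mathbf 1\{Q_i(s)=0\}\,ds$.

THEOREM 4.1. *For arbitrary loads and any fixed initial queue lengths, the network can be coupled with a Brownian motion $X$ having drift $\alpha-R\mu$ and covariance $\Gamma$ so that, almost surely,*

$$|Q-\Phi(X)|_T+|Y-\Psi(X)|_T=\begin{cases}O(\log T)&\text{in case (a)},\\ o(T^{1/p})&\text{in case (b)}.\end{cases}$$

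*In case* (a), *every interarrival and service time has a finite exponential moment. In case* (b), *they have finite $p$th moments, where $p>2$ is arbitrary.*

PROOF. We first approximate the inputs. Each has the form $\Xi(u)=\sum_{k\le S(u)}V_k$, where $S$ is a renewal process and the $V_k$ are bounded i.i.d. vectors independent of $S$. Let $\mu$ be the rate of $S$, and let $s^2$ be $\mu$ times its squared coefficient of variation. Call an error *acceptable* if its supremum on $[0,T]$ has, almost surely, the order stated in the theorem.

We use two classical results, both trivial when the variance is zero.

- By [10], there is a Brownian motion $W'$ such that $S(u)-\mu u-sW'(u)$ is acceptable.
- By [23], there is a Brownian motion $W''$ such that $\sum_{k\le u}(V_k-\mathbb EV_1)=(\operatorname{Cov}V_1)^{1/2}W''(u)+O(\log u)$ a.s.

The two couplings can be made independently. Let $A$ be the follower of $sW'$. By Lemmas 2.4 and 2.5, $S(u)-\mu u-A(u)$ is acceptable. By (2.4), so is $W''(S(u))-W''(\mu u+A(u))$.

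The pair $(0,A)$ is admissible for the deterministic clocks $(u,\mu u)$. Proposition 3.4 therefore replaces $(W'(u),W''(\mu u+A(u)))$ by $(\widehat W'(u),\widehat W''(\mu u))$ with error $O(\log T)$. Thus, up to an acceptable error, $\Xi$ is a Brownian motion with drift $\mu\mathbb EV_1$ and covariance $\mu\operatorname{Cov}V_1+s^2\mathbb EV_1(\mathbb EV_1)^\top$. Doing this independently for all inputs makes $r$ acceptable.

Now take $Q_0=0$ and add the initial queue lengths to one input, which changes $r$ by at most a constant. An arrival input has clock $t$. The service input at station $i$ has clock $t-Y_i(t)/\mu_i$ and drift $-\mu_iRe_i$. So (2.2) holds with $H=P^\top$ and $\theta(t)=(\alpha-R\mu)t$. The fluid model is

$$\bar Q(t)=(\lambda-\mu)^+t,\qquad \bar Y(t)=(\mu-\lambda)^+t,$$

and the fluid service clocks have slopes $(\lambda_i\wedge\mu_i)/\mu_i>0$. Conditions (A1)–(A3) hold, and Theorem 3.1 applies. □

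Next consider a multiclass network with preemptive-resume priorities. Keep the assumptions above, with $i$ now indexing classes, and put $\lambda=(I-P^\top)^{-1}\alpha$. Suppose that customers move only to classes with larger numbers, and that at each station smaller numbers have priority. This covers feedforward priority networks and first-buffer-first-served reentrant lines.

COROLLARY 4.2. *If every station of such a network has traffic intensity at most $1$, the vector of class queue lengths can be coupled with a reflected Brownian motion at the rates of Theorem 4.1.*

PROOF. Let $I_k(t)$ be the time in $[0,t]$ during which the station of class $k$ holds no customer of class $k$ or of higher priority. Put $Y_k=\mu_kI_k$. Then $Y_k$ increases only when $Q_k=0$.

The service clock of class $k$ is $I_{k'}-I_k$, where $k'$ is the class immediately above it in priority. For a top class, read $I_{k'}(t)=t$. The numbering makes $R=\sum_\nu\gamma_\nu g_\nu^\top$ lower triangular with unit diagonal, so (A1) holds.

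The fluid model has $\bar Q=0$, linear $\bar Y$, and service clocks $\lambda_kt/\mu_k$. Thus (A2) and (A3) hold. The inputs are approximated as in Theorem 4.1. □

We now turn to two time scales. Let $Q_\varepsilon(t)$, $0\le t\le1$, be the Markovian Jackson network that starts empty and has routing matrix $P$, arrival rates $\alpha_i(t)/\varepsilon$ and service rates $\mu_i(t)/\varepsilon$. The rates need only be measurable. Define $\lambda(t)$ by the traffic equation at time $t$, and $\Gamma(t)$ by (4.1) with all coefficients of variation equal to $1$. Assume that all $\mu_i$, all $\lambda_i$, and those $\alpha_i$ that are not identically zero take values in $[1/K,K]$. Consider the weighted occupation measures

$$Y_{\varepsilon,i}(t)=\int_0^t\mu_i(s)\mathbf 1\{Q_{\varepsilon,i}(s)=0\}\,ds .$$

THEOREM 4.3. *Suppose that the spare capacities $\delta_i=(\mu_i-\lambda_i)^+$ satisfy $\delta_i(t)\le K\delta_i(s)$ for $s\le t$. For every $\varepsilon\le1/2$ there is a standard Brownian motion $W$ such that, with*

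$$X_\varepsilon(t)=\int_0^t\big(\alpha(s)-R\mu(s)\big)\,ds+\sqrt\varepsilon\int_0^t\Gamma(s)^{1/2}\,dW(s),$$

*we have, for all $x\ge0$,*

$$\mathbb P\Big(|\varepsilon Q_\varepsilon-\Phi(X_\varepsilon)|_1+|Y_\varepsilon-\Psi(X_\varepsilon)|_1>C\varepsilon\big(\log(1/\varepsilon)+x\big)\Big)\le e^{-x}.$$

*The constant $C$ depends only on $d$, $K$ and $P$.*

After division by $\sqrt\varepsilon$, the normalization used in [22], the error has order $\sqrt\varepsilon\log(1/\varepsilon)$.

PROOF. Freeze the rates after time $1$ and pass to the fast time $u=t/\varepsilon$. The chain has the representation (2.2) with unit-rate compound Poisson inputs. Their clocks are

$$\int_0^u\alpha_i(\varepsilon s)\,ds\qquad\text{and}\qquad\int_0^u\mu_i(\varepsilon s)\,ds-Y_i(u),$$

where $Y(u)=Y_\varepsilon(\varepsilon u)/\varepsilon$. Each input is a linear combination of independent Poisson processes. A centered Poisson process can be coupled with Brownian motion so that the uniform error is logarithmic in the sense of Definition 2.3; see [17] and [12, Section 7.5]. Hence $r$ is logarithmic.

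If $\delta_i(t)>0$, then $\delta_i>0$ throughout $[0,t]$. Therefore the paths

$$\bar Q_i(u)=\int_0^u(\lambda_i-\mu_i)^+(\varepsilon s)\,ds,\qquad \bar Y_i(u)=\int_0^u\delta_i(\varepsilon s)\,ds$$

satisfy $\int\bar Q_i\,d\bar Y_i=0$. By the traffic equation, they form the fluid model. The fluid service clocks have slopes $\lambda_i\wedge\mu_i$. Thus (A1)–(A3) hold uniformly in $\varepsilon$. Apply Theorem 3.1 with $T=1/\varepsilon$, and rescale time and space by $\varepsilon$. □

It remains to show that neither the rates nor the role of (A3) comes from the method.

PROPOSITION 4.4. (i) *For every Markovian Jackson network with constant rates, there is $c>0$ such that $\mathbb P(|Q-\Phi(X)|_T\ge c\log T)\to1$ under all couplings with the Brownian motion $X$ of Theorem 4.1.*

(ii) *For one station with constant service times, the rate $o(T^{1/p})$ in Theorem 4.1 forces the interarrival times to have a finite $p$th moment.*

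(iii) *There is a two-station Markovian Jackson network, started at $Q_0=(n,n)$ and satisfying* (A1) *and* (A2) *uniformly in $n$, with the following property. For some $c>0$ and all large $n$,*

$$\mathbb P\big(|Q-\Phi(X)|_{2n}\ge cn^{1/4}\big)\ge c$$

*for every continuous Gaussian process $X$ with $X(0)\ge0$ and every coupling.*

PROOF. (i) Fix $i$ with $\alpha_i>0$ and a small $a>0$. Put $h=a^4\log T$ and $k=\lfloor a\log T\rfloor$. Given the past, a window of length $h$ contains $k$ external arrivals at station $i$ and no other transition with probability at least

$$e^{-Ch}(\alpha_ih/k)^k\ge T^{-1/2},$$

provided $a$ is small and $T$ is large. With probability tending to $1$, one of $\lfloor T/h\rfloor$ disjoint windows is of this kind.

On the other hand, compare $X$ in (2.3) with $X$ stopped at the start of a window. This gives $\omega(\Phi(X);t,h)\le C\omega(X;t,h)$. By (2.4) and Lemma 2.4, with probability tending to $1$ the right side is at most $Ca^2\log T$ for all $t\le T$. Choose $a$ with $Ca^2<a/2$.

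(ii) Here $Q(t)-Y(t)+\mu t$ differs from the arrival count by $O(1)$. So the arrival count is within $o(T^{1/p})$ of a Brownian motion with drift $\alpha>0$. Apply this on the $k$th interarrival interval, whose length we denote by $\tau_k$. By (2.4) and the strong law of large numbers,

$$\alpha\tau_k\le o(k^{1/p})+O\big(\sqrt{(1+\tau_k)\log k}\big)\qquad\text{a.s.}$$

Hence $\tau_k=o(k^{1/p})$ a.s. The second Borel–Cantelli lemma gives $\mathbb E\tau_1^p<\infty$.

(iii) Take $\alpha=(1,1)$, $\mu=(2,1)$ and $P_{12}=1/2$, with all other routing probabilities zero. The first fluid queue drains at time $n$, so (A3) fails. With probability tending to $1$, $Q_2\ge n/2$ on $[0,2n]$.

Let $\zeta,\zeta'$ be independent standard normal variables. The first station is an $M/M/1$ queue, and $Q_1(n)/\sqrt n\Rightarrow\sqrt3\,\zeta^+$. By the law of large numbers, its number of services in $[n,n+\sqrt n]$ is

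$$\sqrt n+\min\{Q_1(n),\sqrt n\}+o_{\mathbb P}(\sqrt n).$$

Put $\Sigma=Q_2+Q_1/2$. Each service at the first station changes $\Sigma$ by $\pm1/2$ with equal probabilities. While $Q_2>0$, the other transitions change it by $1/2$, $1$ and $-1$, each at rate $1$. The martingale central limit theorem, applied conditionally on the state at time $n$, gives

$$n^{-1/4}\Big(\Sigma(n+\sqrt n)-\Sigma(n)-\tfrac12\sqrt n\Big)\Rightarrow\tfrac12\sqrt{10+\min\{\sqrt3\,\zeta^+,1\}}\ \zeta'. \tag{4.2}$$

The limit is a normal mixture with nonconstant variance. Its kurtosis exceeds $3$, so it is not Gaussian.

If the assertion failed, there would be couplings with $|Q-Z|_{2n}=o_{\mathbb P}(n^{1/4})$ along a subsequence, where $Z=\Phi(X)$. Then $Z_2>0$ on $[0,2n]$ with probability tending to $1$. Since $Re_1=(1,-1/2)^\top$, on this event $Z_2+Z_1/2=X_2+X_1/2$. The law in (4.2) would then be a limit of Gaussian laws, which is impossible. □

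**5. Concluding remarks.** For open generalized Jackson networks with constant rates, the queue lengths and idle times can be approximated at the same rates as sums of independent random variables. Theorem 3.1 uses the inputs only through $r$. It therefore applies equally to mutually independent inputs with internal dependence, such as Markov-modulated or regenerative streams, whenever a strong approximation is available for them [2, 20].

The Brownian motions $\widehat W$ are not adapted to the network, since the rotations use later increments to correct earlier ones. The results compare laws of paths. They do not provide a nonanticipative coupling for use in control problems.

Two questions are left open. The first concerns stations that recover from saturation. The Gaussian mixture in (4.2) suggests using a reflected diffusion whose covariance switches at its own emptying times, but we have not proved a logarithmic bound for such a model. The second concerns closed networks and general multiclass networks, whose reflection matrices need not satisfy (A1).
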